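# A short proof of global regularity and the thin-film limit for Navier–Stokes flow in a curved thin domain

Claude

*Autonomous unpublished manuscript*

**Abstract.** Miura proved that the Navier–Stokes equations with Navier's slip conditions, in a domain of thickness $\varepsilon$ around a closed surface, have global strong solutions for data of size $\varepsilon^{-1/2}$. He also proved that their averages converge to a solution of weighted Navier–Stokes equations on the surface. We give a short proof of these theorems at full strength, including every estimate that must be uniform in $\varepsilon$. The nonlinear estimate does not split the velocity into an average and a remainder. It rests on a pointwise observation: each vortex-stretching term has a factor that the boundary conditions make small.

## 1. Introduction

### 1.1 Setting

Let $\Gamma\subset\mathbb R^3$ be a closed, connected, oriented $C^4$ surface with unit outward normal $n$. Let $g_0,g_1\in C^3(\Gamma)$ with $g=g_1-g_0>0$. For small $\varepsilon>0$ put
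$$\Omega=\Omega_\varepsilon=\{y+rn(y):\ y\in\Gamma,\ \varepsilon g_0(y)<r<\varepsilon g_1(y)\}.$$
Its boundary consists of the two walls $\Gamma^i_\varepsilon=\{r=\varepsilon g_i\}$ and has outward normal $n_\varepsilon$. We consider
$$\begin{aligned}
&\partial_tu+(u\cdot\nabla)u-\nu\Delta u+\nabla p=f^\varepsilon,\quad \operatorname{div}u=0&&\text{in }\Omega,\\
&u\cdot n_\varepsilon=0,\quad 2\nu\,((Du)n_\varepsilon)_{\rm tan}+\gamma^i_\varepsilon u=0&&\text{on }\Gamma^i_\varepsilon,\ i=0,1,
\end{aligned}\tag{NS}$$
with $u(0)=u_0^\varepsilon$. Here $\nu>0$ is fixed, $(\nabla u)_{ij}=\partial_iu_j$, and $Du$ is the symmetric part of $\nabla u$.

On $\Gamma$ let
$$P=I-n\otimes n,\qquad \nabla_\Gamma=P\nabla,\qquad W=-\nabla_\Gamma n,\qquad D_\Gamma v=\tfrac12P(\nabla_\Gamma v+\nabla_\Gamma v^T)P.$$
The matrix $W$ is symmetric and $Wn=0$. We write $H^{-1}$ for the dual of the space $H^1(\Gamma,T\Gamma)$ of tangential $H^1$ fields. Function spaces with no domain indicated are spaces on $\Gamma$.

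Let $\mathcal R$ be the space of fields $x\mapsto a\times x+b$ that are tangent to $\Gamma$. Let $\mathcal R_0,\mathcal R_1,\mathcal R_g$ consist of those that are pointwise orthogonal on $\Gamma$ to $\nabla_\Gamma g_0,\nabla_\Gamma g_1,\nabla_\Gamma g$, respectively. Put
$$\mathcal K_g=\{v\in H^1(\Gamma,T\Gamma):\ D_\Gamma v=0,\ v\cdot\nabla_\Gamma g=0\}.$$
As in [M0], we assume that the constants $\gamma^i_\varepsilon$ satisfy $0\le\gamma^i_\varepsilon\le C\varepsilon$, and that one of the following holds.

- **(A1)** For some $i$ and $c>0$, $\gamma^i_\varepsilon\ge c\varepsilon$ for all $\varepsilon$.
- **(A2)** $\mathcal K_g=\{0\}$.
- **(A3)** $\mathcal R_g=\mathcal R_0\cap\mathcal R_1$, $\ \mathcal R_g|_\Gamma=\mathcal K_g$, and $\gamma^0_\varepsilon=\gamma^1_\varepsilon=0$.

Let $L^2_\sigma(\Omega)$ be the orthogonal complement of $\nabla H^1(\Omega)$ in $L^2(\Omega)^3$. It consists of the divergence-free fields tangent to $\partial\Omega$. Set $\mathcal H_\varepsilon=L^2_\sigma(\Omega)$ under (A1) or (A2), and $\mathcal H_\varepsilon=L^2_\sigma(\Omega)\cap\mathcal R_g^\perp$ under (A3). Let $\mathbb P_\varepsilon$ be the orthogonal projection onto $\mathcal H_\varepsilon$, and let $\mathcal V_\varepsilon=\mathcal H_\varepsilon\cap H^1(\Omega)^3$.

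The Stokes operator $A=A_\varepsilon$ is the self-adjoint operator on $\mathcal H_\varepsilon$ associated with the form
$$a_\varepsilon(u,\phi)=2\nu\int_\Omega Du:D\phi+\sum_i\gamma^i_\varepsilon\int_{\Gamma^i_\varepsilon}u\cdot\phi$$
on $\mathcal V_\varepsilon$. The averages in the thin direction are
$$Mu(y)=\frac1{\varepsilon g(y)}\int_{\varepsilon g_0(y)}^{\varepsilon g_1(y)}u(y+rn(y))\,dr,\qquad M_\tau u=PMu.$$

Data are *admissible* if $u_0^\varepsilon\in\mathcal V_\varepsilon$, $f^\varepsilon\in L^2_{\rm loc}([0,\infty);L^2(\Omega)^3)$ and, under (A3), $f^\varepsilon(t)\perp\mathcal R_g$ for a.e. $t$. We measure their size by
$$\begin{aligned}
K_1&=\|A^{1/2}u^\varepsilon_0\|^2_{L^2(\Omega)}+\|\mathbb P_\varepsilon f^\varepsilon\|^2_{L^\infty(0,\infty;L^2(\Omega))},\\
K_2&=\|M_\tau u_0^\varepsilon\|^2_{L^2}+\|M_\tau\mathbb P_\varepsilon f^\varepsilon\|^2_{L^\infty(0,\infty;H^{-1})},\qquad \theta_\varepsilon=\big(\varepsilon(K_1+K_2)\big)^{1/2}.
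\end{aligned}$$

### 1.2 The theorems

**Theorem A (global existence).** *There are $\varepsilon_0,c_0\in(0,1)$ and $C>0$ with the following property. If $\varepsilon<\varepsilon_0$ and the data are admissible with $K_1+K_2\le c_0\varepsilon^{-1}$, then* (NS) *has a global strong solution*
$$u^\varepsilon\in C([0,\infty);\mathcal V_\varepsilon)\cap L^2_{\rm loc}([0,\infty);D(A))\cap H^1_{\rm loc}([0,\infty);\mathcal H_\varepsilon).$$
*For all $t\ge0$ it satisfies*
$$\begin{aligned}
\|u^\varepsilon(t)\|^2_{L^2(\Omega)}+\frac1{1+t}\int_0^t\|u^\varepsilon\|^2_{H^1(\Omega)}&\le C(\varepsilon^2K_1+\varepsilon K_2),\\
\|u^\varepsilon(t)\|^2_{H^1(\Omega)}+\frac1{1+t}\int_0^t\|u^\varepsilon\|^2_{H^2(\Omega)}&\le C(K_1+K_2).
\end{aligned}$$

This contains [M0, Theorem 1.4]. Taking $K_1\le c_1\varepsilon^{\alpha-1}$ and $K_2\le c_2\varepsilon^{\beta-1}$ gives [M0, Theorem 1.5].

The limit problem, for a tangential field $v$ on $\Gamma$, is
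$$\begin{gathered}
g\big(\partial_tv+P(v\cdot\nabla_\Gamma)v\big)-2\nu\Big\{P\operatorname{div}_\Gamma(gD_\Gamma v)-\frac{v\cdot\nabla_\Gamma g}{g}\nabla_\Gamma g\Big\}+(\gamma^0+\gamma^1)v+g\nabla_\Gamma q=gf,\\
\operatorname{div}_\Gamma(gv)=0,\qquad v(0)=v_0.
\end{gathered}\tag{L}$$
Let $H_g$ be the space of tangential $L^2$ fields with $\operatorname{div}_\Gamma(gv)=0$, and let $V_g=H_g\cap H^1$. Define
$$\begin{aligned}
a_g(v,\eta)&=\int_\Gamma 2\nu\big\{gD_\Gamma v:D_\Gamma\eta+g^{-1}(v\cdot\nabla_\Gamma g)(\eta\cdot\nabla_\Gamma g)\big\}+(\gamma^0+\gamma^1)v\cdot\eta,\\
b_g(v,z,\eta)&=-\int_\Gamma g\,v\otimes z:\nabla_\Gamma\eta.
\end{aligned}$$
A *weak solution* on $[0,T]$ is a field $v\in L^\infty(0,T;H_g)\cap L^2(0,T;V_g)$ with $\partial_tv\in L^1(0,T;H^{-1})$ and $v(0)=v_0$ such that, for a.e. $t$,
$$\langle g\partial_tv,\eta\rangle+a_g(v,\eta)+b_g(v,v,\eta)=\langle gf,\eta\rangle\qquad\text{for all }\eta\in V_g.\tag{1}$$

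**Theorem B (thin-film limit).** *Take admissible data for each small $\varepsilon$. Suppose that, as $\varepsilon\to0$:*

- *$\varepsilon K_1\to0$;*
- *$M_\tau u_0^\varepsilon\to v_0$ weakly in $L^2$, and $M_\tau\mathbb P_\varepsilon f^\varepsilon\to f$ weakly-$*$ in $L^\infty(0,\infty;H^{-1})$;*
- *$\mu_\varepsilon:=\sum_i|\varepsilon^{-1}\gamma^i_\varepsilon-\gamma^i|\to0$.*

*Then $\theta_\varepsilon\to0$, the solution $u^\varepsilon$ is global for small $\varepsilon$, and $\sup_{t\ge0}\|Mu^\varepsilon\cdot n\|_{L^2}\to0$. Problem* (L) *has a unique weak solution*
$$v\in C([0,\infty);H_g)\cap L^2_{\rm loc}([0,\infty);V_g)\cap H^1_{\rm loc}([0,\infty);H^{-1}),$$
*with a pressure $q\in L^2_{\rm loc}([0,\infty);L^2)$. For each $T>0$,*
$$M_\tau u^\varepsilon\rightharpoonup v\ \text{ in }L^2(0,T;H^1),\qquad \partial_tM_\tau u^\varepsilon\rightharpoonup\partial_tv\ \text{ in }L^2(0,T;H^{-1}).$$
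*Moreover, with $C_T$ independent of $\varepsilon$,*
$$\begin{aligned}
&\|M_\tau u^\varepsilon-v\|_{C([0,T];L^2)\cap L^2(0,T;H^1)}\\
&\qquad\le C_T\big(\theta_\varepsilon+\mu_\varepsilon+\|M_\tau u_0^\varepsilon-v_0\|_{L^2}+\|M_\tau\mathbb P_\varepsilon f^\varepsilon-f\|_{L^2(0,T;H^{-1})}\big).
\end{aligned}\tag{2}$$

This contains the weak and strong convergence theorems [M0, Theorems 1.6 and 1.7], which assume $K_1\le c\varepsilon^{\alpha-1}$ with $\alpha\in(0,1)$.

### 1.3 Previous work and what is new

Large-data regularity in thin domains goes back to Raugel and Sell [RS]. Temam and Ziane [TZ] treated spherical shells. Slip conditions over a flat torus were treated by Iftimie, Raugel and Sell [IRS], Hoang [H], and Hoang and Sell [HS].

For general closed surfaces the theorems are due to Miura [M0]. The published version of his proof is the three-part series [M1, M2, M3], and I know of no other proof in this generality. Later related work concerns weak solutions in a spherical shell [M4] and the linear problem around surfaces of revolution [WB].

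The contribution of this paper is the proof. It differs from Miura's in four places.

1. **The uniform $H^2$ estimate.** Miura uses $H^3$ approximation and a long calculation with covariant derivatives on the walls [M0, §5.4]. We apply a first-order div–curl inequality to four explicit vector fields (Lemma 4).
2. **The trilinear estimate.** Miura splits $u$ into an extended average and a residual. He estimates derivatives of both parts and uses an anisotropic Agmon inequality [M0, §§3, 6, 7]. We replace this by the pointwise bound (14).
3. **The evolution argument.** One differential inequality for one functional replaces the uniform Gronwall lemma and the separate treatment of short and long times.
4. **The limit.** Two explicit maps preserve the divergence constraints exactly. They replace the uniform estimates for Helmholtz projections. The bounds on the averages then come directly from Theorem A.

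There are also small gains in the statements. We need one derivative less on $\Gamma,g_0,g_1$. When $K_1\le c\varepsilon^{\alpha-1}$, estimate (2) has the rate $\varepsilon^{\alpha/2}$ in place of $\varepsilon^{\alpha/4}$ in [M0, §10.6].

Several ingredients are borrowed. The identity behind Lemma 2 is classical [G, §3.1], and cancellation between the two walls is used in [M0, WB]. Lemma 3 is the uniform Korn inequality of [LM, HS, M0], and we reprove it by the usual compactness method. Correcting the vorticity by a term linear in $u$ comes from [H, HS, M0]. Mixed norms as in Lemma 1 are standard in anisotropic problems; see, for example, [CT]. The extension in Section 6 is a Piola transform.

### 1.4 Classical facts used

We use the following facts for **fixed** $\varepsilon$, with no control of constants. They hold on any bounded $C^3$ domain; see [SS, B1] for the stationary problem and [B2, T] for the evolution problem. Let $\mathbb P_\sigma$ be the orthogonal projection onto $L^2_\sigma(\Omega)$.

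- The form $a_\varepsilon$ on $H^1(\Omega)^3\cap L^2_\sigma(\Omega)$ defines the nonnegative self-adjoint operator $\mathcal A=-\nu\mathbb P_\sigma\Delta$. Its domain consists of the divergence-free $H^2$ fields that satisfy the boundary conditions in (NS).
- For $u_0\in H^1(\Omega)^3\cap L^2_\sigma(\Omega)$ and a force in $L^2_{\rm loc}([0,\infty);L^2(\Omega)^3)$, there is a unique local strong solution. It continues as long as its $H^1(\Omega)$ norm stays bounded.

Under (A1) or (A2) we have $A=\mathcal A$. Under (A3), each $R\in\mathcal R_g$ generates rigid motions that preserve $\Gamma$, its normal, $g_0$ and $g_1$. These motions preserve $\Omega$, so $R\in L^2_\sigma(\Omega)$. Since $DR=0$ and there is no friction, $\mathcal AR=0$. Thus $A$ is the restriction of $\mathcal A$ to the reducing subspace $\mathcal H_\varepsilon$. Also
$$\int_\Omega(u\cdot\nabla)u\cdot R=-\int_\Omega u\otimes u:DR=0,$$
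so a solution with admissible data stays orthogonal to $\mathcal R_g$. In all three cases the local solution therefore lies in $\mathcal H_\varepsilon$ and solves
$$\partial_tu+Au+\mathbb P_\sigma(u\cdot\nabla)u=h,\qquad h:=\mathbb P_\sigma f^\varepsilon=\mathbb P_\varepsilon f^\varepsilon.\tag{3}$$

On the fixed surface $\Gamma$ we use Rellich's theorem, scalar elliptic $H^2$ regularity, the Aubin–Lions and Lions–Magenes lemmas [T, Ch. III], and Ladyzhenskaya's inequality $\|\zeta\|_{L^4}^2\le C\|\zeta\|_{L^2}\|\zeta\|_{H^1}$.

## 2. Geometry and inequalities along the fibres

From now on $\varepsilon$ is small, and constants in $\lesssim$, $\simeq$ and $O(\cdot)$ are independent of $\varepsilon$. We **normalize** all bulk quantities:
$$(\phi,\psi)=\varepsilon^{-1}\int_\Omega\phi\cdot\psi,\qquad \|\phi\|_k=\varepsilon^{-1/2}\|\phi\|_{H^k(\Omega)},\qquad a=\varepsilon^{-1}a_\varepsilon.$$

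### Coordinates

Write $x=y+rn(y)$ with $r=\varepsilon(g_0(y)+sg(y))$ and $(y,s)\in\Gamma\times(0,1)$. Functions on $\Gamma$ are regarded as functions on $\Omega$ that do not depend on $s$. The symbol $\nabla$ is the Euclidean gradient, $\partial_n=n\cdot\nabla$, and $\nabla_\Gamma$ is the gradient in $y$ at fixed $s$. Put
$$J=\det(I-rW),\qquad F=P-rW+\nabla_\Gamma r\otimes n.$$
The chain rule gives
$$\begin{gathered}
\varepsilon^{-1}dx=gJ\,dy\,ds,\qquad \partial_s\phi=\varepsilon g\,\partial_n\phi,\\
\nabla_\Gamma\phi=F\nabla\phi=(I-rW)P\nabla\phi+\nabla_\Gamma r\otimes\partial_n\phi.
\end{gathered}\tag{4}$$
In particular, $\nabla q=(I-rW)^{-1}\nabla_\Gamma q$ for a function $q$ on $\Gamma$. The quantities $J-1$ and $F-P$, and their first derivatives in $(y,s)$, are $O(\varepsilon)$. The area element of each wall is $(1+O(\varepsilon))\,dy$.

In these coordinates $M\phi=\int_0^1\phi\,ds$. Hence, for fields $X,\phi$ on $\Omega$ and a tangential field $\eta$ on $\Gamma$,
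$$\Big|(X,\phi)-\int_\Gamma gM_\tau X\cdot\eta\Big|\lesssim\|X\|_0\big(\|\phi-\eta\|_0+\varepsilon\|\eta\|_{L^2}\big).\tag{5}$$

For a scalar, vector or matrix function $\phi$ on $\Omega$, define two functions on $\Gamma$:
$$[\phi]=\Big(\int_0^1|\phi|^2ds\Big)^{1/2},\qquad \phi^*=\operatorname*{ess\,sup}_{0<s<1}|\phi|.$$
Then $\|[\phi]\|_{L^2}\simeq\|\phi\|_0$. For a velocity field $u$ we abbreviate $U_k=\sum_{j=0}^k[\nabla^ju]$, so that $\|U_k\|_{L^2}\simeq\|u\|_k$.

**Lemma 1.** *Let $\phi\in H^1(\Omega)$.*

*(a) We have $(\phi-M\phi)^*\lesssim\varepsilon[\nabla\phi]$, and so $\phi^*\lesssim[\phi]+\varepsilon[\nabla\phi]$. If $\phi=0$ on $\partial\Omega$, then $\phi^*\lesssim\varepsilon[\nabla\phi]$.*

*(b) We have $\nabla_\Gamma M\phi=M(P\nabla\phi)+O(\varepsilon[\nabla\phi])$. In particular $\|M\phi\|_{H^1}\lesssim\|\phi\|_1$.*

*(c) We have $\|[\phi]\|_{L^4}^2\lesssim\|\phi\|_0\|\phi\|_1$.*

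*Proof.* By (4), the oscillation of $\phi$ on a fibre is at most $\int_0^1|\partial_s\phi|\,ds\lesssim\varepsilon[\nabla\phi]$. This gives (a). For (b), use $\nabla_\Gamma M\phi=M(F\nabla\phi)$. For (c), the Cauchy–Schwarz inequality gives $|\nabla_\Gamma[\phi]|\le[\nabla_\Gamma\phi]\lesssim[\nabla\phi]$. Now apply Ladyzhenskaya's inequality to $[\phi]$. ∎

### One normal field for both walls

Let $d$ be the signed distance from $\Gamma$, and set
$$\rho=\varepsilon s=\frac{d-\varepsilon g_0}{g},\qquad N=\frac{\nabla\rho}{|\nabla\rho|},\qquad Q=I-N\otimes N,\qquad \kappa=\frac1\nu\Big(\frac{\gamma^0_\varepsilon+\gamma^1_\varepsilon}{\varepsilon}\,\rho-\gamma^0_\varepsilon\Big).$$
The formula for $\rho$ contains no negative power of $\varepsilon$, so $\rho$ is bounded in $C^3(\overline\Omega)$ uniformly in $\varepsilon$. Also
$$g\nabla\rho=n-\varepsilon\nabla g_0-\rho\nabla g=n+O(\varepsilon).$$
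Therefore
$$\|N\|_{C^2(\overline\Omega)}+\|\kappa\|_{C^1(\overline\Omega)}\lesssim1,\qquad |N-n|+|\kappa|\lesssim\varepsilon.\tag{6}$$

The walls are the level sets $\rho=0$ and $\rho=\varepsilon$. On them $n_\varepsilon=-N$ and $n_\varepsilon=N$, respectively. So the slip conditions take the same form on both walls:
$$u\cdot N=0,\qquad 2Q(Du)N+\kappa u=0\qquad\text{on }\partial\Omega.\tag{7}$$

Suppose $u\in H^1(\Omega)^3$ and $u\cdot N=0$ on $\partial\Omega$. Lemma 1(a) and (6) give $(u\cdot n)^*\lesssim\varepsilon U_1$. Since $u-M_\tau u=P(u-Mu)+(u\cdot n)n$, we obtain
$$(u\cdot n)^*+(u-M_\tau u)^*\lesssim\varepsilon U_1.\tag{8}$$

## 3. Uniform linear estimates

**Lemma 2.** *Let $X\in H^1(\Omega)^3$ satisfy either $X\cdot N=0$ on $\partial\Omega$ or $QX=0$ on $\partial\Omega$. Then*
$$\|X\|_1\lesssim\|DX\|_0+\|X\|_0,\qquad \|X\|_1\lesssim\|\operatorname{curl}X\|_0+\|\operatorname{div}X\|_0+\|X\|_0.$$

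*Proof.* Write $X=(X\cdot N)N+Q(QX)$. One of $X\cdot N$ and $QX$ lies in $H^1_0(\Omega)$. Approximate that one by $C_c^\infty(\Omega)$ functions and the other by $C^\infty(\overline\Omega)$ functions. We may thus assume that $X\in C^2(\overline\Omega)$ and that its boundary condition holds in a neighbourhood of $\partial\Omega$.

The field $V=(X\cdot\nabla)X-X\operatorname{div}X$ satisfies
$$\operatorname{div}V=\nabla X:\nabla X^T-(\operatorname{div}X)^2.$$
Near $\partial\Omega$ we have $V\cdot N=\psi$, where
$$\psi=-X\cdot(X\cdot\nabla)N\quad\text{in the first case},\qquad \psi=-|X|^2\operatorname{div}N\quad\text{in the second}.$$
The first formula comes from differentiating $X\cdot N=0$. The second comes from substituting $X=(X\cdot N)N$.

Use these formulas to define $\psi$ on all of $\Omega$. Since $n_\varepsilon=\pm N$, the fields $V$ and $\psi N$ have the same flux through $\partial\Omega$. Hence, by (6),
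$$\mathcal I:=(\operatorname{div}V,1)=(\operatorname{div}(\psi N),1)=O(\|X\|_0\|X\|_1).$$
Both claims now follow from Young's inequality and the identities
$$\|\nabla X\|_0^2=2\|DX\|_0^2-\|\operatorname{div}X\|_0^2-\mathcal I=\|\operatorname{curl}X\|_0^2+\|\operatorname{div}X\|_0^2+\mathcal I.\qquad∎$$

**Lemma 3.** *For small $\varepsilon$ and all $u\in\mathcal V_\varepsilon$, we have $a(u,u)\simeq\|u\|_1^2$.*

*Proof.* The traces of $u$ on the walls are bounded by $u^*$. So the upper bound follows from Lemma 1(a) and $\gamma^i_\varepsilon\lesssim\varepsilon$.

By Lemma 2, the lower bound reduces to $\|u\|_0^2\lesssim a(u,u)$. Suppose this fails. Then there are $\varepsilon_k\to0$ and $u_k\in\mathcal V_{\varepsilon_k}$ with $\|u_k\|_0=1$ and $a(u_k,u_k)\to0$.

By Lemma 2, $\|u_k\|_1$ is bounded. By Lemma 1(b), along a subsequence $Mu_k$ converges to some $v$, weakly in $H^1$ and strongly in $L^2$. Lemma 1(a) then gives $\|(u_k-v)^*\|_{L^2}\to0$, so $v\neq0$. By (8), $v$ is tangential.

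Lemma 1(b) also gives
$$D_\Gamma Mu_k=P\,M(Du_k)\,P+O(\varepsilon_k[\nabla u_k])\to0\quad\text{in }L^2.$$
Thus $D_\Gamma v=0$, and taking the trace gives $\operatorname{div}_\Gamma v=0$. For $q\in C^1(\Gamma)$, (5) yields
$$0=(u_k,\nabla q)\to\int_\Gamma gv\cdot\nabla_\Gamma q.$$
So $\operatorname{div}_\Gamma(gv)=0$. It follows that $v\cdot\nabla_\Gamma g=0$, and hence $v\in\mathcal K_g$.

Each of the three assumptions now forces $v=0$, a contradiction. Under (A1), the traces of $u_k$ on one wall tend to $0$ in $L^2$. Under (A2), $\mathcal K_g=\{0\}$. Under (A3), $v=R|_\Gamma$ with $R\in\mathcal R_g$, and (5) gives $0=(u_k,R)\to\int_\Gamma g|v|^2$. ∎

**Lemma 4.** *There is a matrix field $B$, bounded in $C^1(\overline\Omega)$ uniformly in $\varepsilon$, with the following property. For $u\in D(A)$, the corrected vorticity $w=\operatorname{curl}u-Bu$ satisfies*
$$Qw=0\ \text{ on }\partial\Omega,\qquad \operatorname{curl}w\in L^2_\sigma(\Omega),\qquad \|Au-\nu\operatorname{curl}w\|_0\lesssim\|u\|_1.\tag{9}$$
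*Moreover,*
$$\|u\|_2\simeq\|Au\|_0,\qquad \|u\|_1^2\lesssim\|u\|_0\|u\|_2.\tag{10}$$

*Proof.* Put $S=Q\nabla N$ and $\partial_N=N\cdot\nabla$. We have the identities
$$2(Du)N=(\nabla u)N+\partial_Nu,\qquad N\times\operatorname{curl}u=(\nabla u)N-\partial_Nu.$$
Differentiating $u\cdot N=0$ along $\partial\Omega$ gives $Q(\nabla u)N=-Su$ there. Then (7) gives $Q\partial_Nu=(S-\kappa)u$. Consequently, on $\partial\Omega$,
$$Q\operatorname{curl}u=N\times\big((2S-\kappa)u\big)=:Bu,\qquad \partial_N(Qu)=(\partial_NQ+S-\kappa)u=:B'u.$$
These formulas define matrix fields $B,B'$ on $\overline\Omega$. They are bounded in $C^1$ by (6).

Since $QB=B$, we get $Qw=0$ on $\partial\Omega$, that is, $n_\varepsilon\times w=0$. Therefore $(\operatorname{curl}w,\nabla q)=0$ for all $q\in C^\infty(\overline\Omega)$, and so $\operatorname{curl}w\in L^2_\sigma(\Omega)$. From $-\Delta u=\operatorname{curl}w+\operatorname{curl}(Bu)$ we obtain
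$$Au=\nu\operatorname{curl}w+\nu\mathbb P_\sigma\operatorname{curl}(Bu).$$
This proves (9). It also shows that $\|\Delta u\|_0\lesssim\|Au\|_0+\|u\|_1$.

Now consider the four fields
$$X_0=\nabla(u\cdot N),\qquad X_j=\nabla(Qu)_j-(B'u)_jN\quad(j=1,2,3).$$
On $\partial\Omega$ they satisfy $QX_0=0$ and $X_j\cdot N=0$. Each field, its curl and its divergence are $O(|\Delta u|+|\nabla u|+|u|)$. By Lemma 2, all four have $\|\cdot\|_1$ norm $\lesssim\|\Delta u\|_0+\|u\|_1$. Since $u=(u\cdot N)N+Qu$, it follows that
$$\|u\|_2\lesssim\|\Delta u\|_0+\|u\|_1\lesssim\|Au\|_0+\|u\|_1.$$
Finally, Lemma 3 gives $\|u\|_1^2\lesssim(Au,u)\le\|Au\|_0\|u\|_0$, and clearly $\|Au\|_0\lesssim\|u\|_2$. These three inequalities give (10). ∎

## 4. The trilinear estimate

**Proposition 5.** *For $u\in D(A)$,*
$$|((u\cdot\nabla)u,Au)|\lesssim\Lambda\,\|u\|_1\|u\|_2,\qquad\text{where }\Lambda=\|u\|_0+\varepsilon\|u\|_2.$$

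*Proof.* **Step 1: products.** Lemma 1(c) and (10) give
$$\|U_0\|_{L^4}^2\lesssim\|u\|_0\|u\|_1,\qquad \|U_1\|_{L^4}^2\lesssim\|u\|_1\|u\|_2,\qquad \|U_0U_1\|_{L^2}\lesssim\|u\|_0\|u\|_2.\tag{11}$$
By Lemma 1(a), $u^*\lesssim U_0+\varepsilon U_1$. Hence
$$\begin{aligned}
\||u|^2\|_0&\lesssim\|u^*U_0\|_{L^2}\lesssim\Lambda\|u\|_1,\\
\|(u\cdot\nabla)u\|_0&\lesssim\|u^*U_1\|_{L^2}\lesssim(\|u\|_0+\varepsilon\|u\|_1)\|u\|_2\le\Lambda\|u\|_2.
\end{aligned}\tag{12}$$

**Step 2: reduction to vortex stretching.** Let $w$ be as in Lemma 4. We have $(u\cdot\nabla)u=(w+Bu)\times u+\frac12\nabla|u|^2$, and $\operatorname{curl}w$ is orthogonal to gradients. Thus
$$((u\cdot\nabla)u,Au)=((u\cdot\nabla)u,\,Au-\nu\operatorname{curl}w)+\nu(Bu\times u,\operatorname{curl}w)+\nu(w\times u,\operatorname{curl}w).$$
By (9) and (12), the first two terms are $O(\Lambda\|u\|_1\|u\|_2)$.

In the third term, $w\times u\in H^1(\Omega)^3$ because $w\in H^1(\Omega)^3$ and $u\in H^2(\Omega)^3$. We integrate by parts. There is no boundary term, since $n_\varepsilon\times w=0$. Using
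$$\operatorname{curl}(w\times u)=(u\cdot\nabla)w-(w\cdot\nabla)u-u\operatorname{div}w,\qquad ((u\cdot\nabla)w,w)=0,$$
we get
$$(w\times u,\operatorname{curl}w)=-\big((w\cdot\nabla)u+u\operatorname{div}w,\ w\big).\tag{13}$$

**Step 3: every term has a small factor.** Both $w$ and $\operatorname{div}w=-\operatorname{div}(Bu)$ are $O(|u|+|\nabla u|)$. Splitting $w=(w\cdot N)N+Qw$ gives
$$w\cdot(w\cdot\nabla)u=(w\cdot N)^2\big\{\partial_N(u\cdot N)-u\cdot\partial_NN\big\}+O\big(|Qw|\,|w|\,|\nabla u|\big).$$
Let $m$ be the $\mathbb R^9$-valued function $m=\big(u,\ Qw,\ \nabla(u\cdot N)\big)$. Then, pointwise in $\Omega$,
$$\big|w\cdot\{(w\cdot\nabla)u+u\operatorname{div}w\}\big|\lesssim|m|\,(|u|+|\nabla u|)^2.\tag{14}$$

By (6), $\|m\|_1\lesssim\|u\|_2$. We claim that $\|m\|_0\lesssim\Lambda$.

Since $Qw$ vanishes on $\partial\Omega$, Lemma 1(a) gives $\|Qw\|_0\lesssim\varepsilon\|u\|_2$. The function $\phi=u\cdot N$ also vanishes on $\partial\Omega$, so
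$$\|\nabla\phi\|_0^2=-(\phi,\Delta\phi)\lesssim\varepsilon\|\nabla\phi\|_0\|u\|_2.$$
Thus $\|\nabla\phi\|_0\lesssim\varepsilon\|u\|_2$, which proves the claim.

Lemma 1(a) now gives $\|m^*\|_{L^2}\lesssim\|m\|_0+\varepsilon\|m\|_1\lesssim\Lambda$. By (13), (14) and (11),
$$|(w\times u,\operatorname{curl}w)|\lesssim\int_\Gamma m^*U_1^2\le\|m^*\|_{L^2}\|U_1\|_{L^4}^2\lesssim\Lambda\|u\|_1\|u\|_2.\qquad∎$$

## 5. Proof of Theorem A

Let $u$ be the maximal strong solution of (3). Put
$$E=\|u\|_0^2,\qquad Y=a(u,u)\simeq\|u\|_1^2,\qquad K_0=\varepsilon K_1+K_2.$$
The functions $E$ and $Y$ are locally absolutely continuous in time. By the normalization, $Y(0)\le K_1/\varepsilon$ and $\|h\|_0^2\le K_1/\varepsilon$.

**The energy.** By (8),
$$E(0)\lesssim\|M_\tau u_0^\varepsilon\|_{L^2}^2+\varepsilon^2Y(0)\le K_0.$$
By (5) with $\eta=M_\tau u$, together with (8) and Lemma 1(b),
$$|(h,u)|\lesssim\big(\|M_\tau h\|_{H^{-1}}+\varepsilon\|h\|_0\big)\|u\|_1\lesssim(K_0Y)^{1/2}.$$
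Testing (3) with $u$ gives $E'+2Y=2(h,u)$, and therefore
$$E'+Y\lesssim K_0.\tag{15}$$
Since $E\lesssim Y$, it follows that
$$\|u(t)\|_0^2+\frac1{1+t}\int_0^t\|u\|_1^2\lesssim K_0.\tag{16}$$

**The $H^1$ norm.** Test (3) with $Au$. By Proposition 5 and (10), there is $C_1$, independent of $\varepsilon$, such that
$$Y'+2\|Au\|_0^2\le2\|h\|_0\|Au\|_0+C_1\big(E^{1/2}+\varepsilon\|Au\|_0\big)Y^{1/2}\|Au\|_0.$$
Set
$$Z=\varepsilon E+\varepsilon^2Y,\qquad \delta=(2C_1)^{-2}.$$
As long as $Z\le\delta$, we have $C_1\varepsilon Y^{1/2}\le\frac12$ and $C_1^2E\le\frac1{4\varepsilon}$. Young's inequality then gives
$$Y'+\|Au\|_0^2\le C_1^2EY+4\|h\|_0^2\le\frac{Y}{4\varepsilon}+\frac{4K_1}{\varepsilon}.$$
Multiply this by $\varepsilon^2$ and add $\varepsilon$ times (15). The result is
$$Z'+\tfrac34\varepsilon Y+\varepsilon^2\|Au\|_0^2\lesssim\theta_\varepsilon^2.\tag{17}$$

Now $Z\lesssim\varepsilon Y$ and $Z(0)\lesssim\theta_\varepsilon^2$. So there is $C_2$, independent of $\varepsilon$ and the data, such that $Z\le C_2\theta_\varepsilon^2$ at time $0$ and on every interval $[0,t]$ on which $Z\le\delta$.

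Choose $c_0\in(0,1)$ with $C_2c_0<\delta$. The hypothesis of Theorem A says that $\theta_\varepsilon^2\le c_0$. By continuity, $Z$ never reaches $\delta$. Hence $\|u\|_1$ stays bounded and the solution is global. Integrating (17) and using (10), we obtain
$$\varepsilon^2\|u(t)\|_1^2+\frac{\varepsilon^2}{1+t}\int_0^t\|u\|_2^2\lesssim\theta_\varepsilon^2.\tag{18}$$
Undoing the normalization in (16) and (18) gives the two stated estimates. ∎

## 6. The thin-film limit

### 6.1 Two maps that preserve the constraints

For a tangential field $\eta$ on $\Gamma$ and a field $u$ on $\Omega$, define
$$L\eta=J^{-1}F^T\eta,\qquad \widetilde Mu=M\big(J(I-rW)^{-1}Pu\big).$$
The field $\widetilde Mu$ is tangential. By (4),
$$\begin{aligned}
(L\eta,\nabla q)&=\int_\Gamma g\,\eta\cdot\nabla_\Gamma Mq&&\text{for }q\in H^1(\Omega),\\
(u,\nabla q)&=\int_\Gamma g\,\widetilde Mu\cdot\nabla_\Gamma q&&\text{for }q\in H^1(\Gamma).
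\end{aligned}$$
Hence $L$ maps $H_g$ into $L^2_\sigma(\Omega)$, and $\widetilde M$ maps $L^2_\sigma(\Omega)$ into $H_g$.

Both matrices $J^{-1}F^T$ and $J(I-rW)^{-1}P$ equal $P+O(\varepsilon)$ in $C^1(\Gamma\times[0,1])$. Write $\eta^+=|\eta|+|\nabla_\Gamma\eta|$. Then (4) gives the pointwise bounds
$$|L\eta-\eta|\lesssim\varepsilon|\eta|,\qquad |\partial_nL\eta|\lesssim|\eta|,\qquad |P\nabla L\eta-\nabla_\Gamma\eta|\lesssim\varepsilon\eta^+,\tag{19}$$
$$|\widetilde Mu-M_\tau u|\lesssim\varepsilon U_0,\qquad |\nabla_\Gamma(\widetilde Mu-M_\tau u)|\lesssim\varepsilon U_1.\tag{20}$$
In particular $|\nabla L\eta|\lesssim\eta^+$.

**Lemma 6.** *Let $u\in D(A)$, $v=\widetilde Mu$ and $\eta\in V_g$. Then*
$$\big|(Au+(u\cdot\nabla)u,L\eta)-a_g(v,\eta)-b_g(v,v,\eta)\big|\lesssim\big\{\varepsilon(1+\|u\|_0)\|u\|_2+\mu_\varepsilon\|u\|_0\big\}\|\eta\|_{H^1}.$$

*Proof.* Since $A$ is a restriction of $\mathcal A$, we have $(Au,L\eta)=a(u,L\eta)$. By (8) and (20),
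$$(u-v)^*\lesssim\varepsilon U_1,\qquad |v|\lesssim U_0.\tag{21}$$

*The strain term.* We first show that
$$\|P(Du)P-D_\Gamma v\|_0+\|P(Du)n\|_0\lesssim\varepsilon\|u\|_2.\tag{22}$$
Lemma 1(a) and (b) give $P(Du)P=D_\Gamma Mu+O(\varepsilon U_2)$. By (8) and (20),
$$D_\Gamma(Mu-v)=-(Mu\cdot n)W+D_\Gamma(M_\tau u-v)=O(\varepsilon U_1).$$
This bounds the first term of (22). For the second, apply Lemma 1(a) to $2Q(Du)N+\kappa u$, which vanishes on $\partial\Omega$, and use (6).

Symmetric trace-free matrices $D,D'$ satisfy
$$D:D'=PDP:PD'P+\operatorname{tr}(PDP)\operatorname{tr}(PD'P)+2\,PDn\cdot PD'n.$$
Apply this to $Du$ and $DL\eta$. By (19) and (22),
$$(Du,DL\eta)=\int_\Gamma g\big(D_\Gamma v:D_\Gamma\eta+\operatorname{div}_\Gamma v\,\operatorname{div}_\Gamma\eta\big)+O\big(\varepsilon\|u\|_2\|\eta\|_{H^1}\big).$$
Here $\operatorname{div}_\Gamma v=-g^{-1}v\cdot\nabla_\Gamma g$, and likewise for $\eta$. So $2\nu$ times the integral is the viscous part of $a_g(v,\eta)$.

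*The friction term.* By (19) and (21),
$$\int_{\Gamma^i_\varepsilon}u\cdot L\eta=\int_\Gamma v\cdot\eta+O\big(\varepsilon\|u\|_1\|\eta\|_{L^2}\big).$$
Replacing the bounded coefficients $\varepsilon^{-1}\gamma^i_\varepsilon$ by $\gamma^i$ costs $O(\mu_\varepsilon\|u\|_0\|\eta\|_{L^2})$.

*The convection term.* We have $((u\cdot\nabla)u,L\eta)=-(u\otimes u,\nabla L\eta)$. By (21), $[u\otimes u-v\otimes v]\lesssim\varepsilon U_0U_1$. Since $v$ is tangential, $v\otimes v:\nabla L\eta=v\otimes v:P\nabla L\eta$. Thus (19) and (11) give
$$|((u\cdot\nabla)u,L\eta)-b_g(v,v,\eta)|\lesssim\varepsilon\int_\Gamma U_0U_1\eta^+\lesssim\varepsilon\|u\|_0\|u\|_2\|\eta\|_{H^1}.\qquad∎$$

### 6.2 The surface equation

The next lemma is the usual two-dimensional theory. We allow a general right-hand side $\ell\in L^2(0,T;V_g')$ in (1), in place of $gf$.

**Lemma 7.** *(a) Every weak solution satisfies*
$$\|\partial_tv\|_{H^{-1}}\lesssim(1+\|v\|_{L^2})\|v\|_{H^1}+\|\ell\|_{V_g'}.$$
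*Hence $v\in H^1(0,T;H^{-1})\cap C([0,T];H_g)$. If $\ell=gf$ with $f\in L^2(0,T;H^{-1})$, then* (L) *holds in $L^2(0,T;H^{-1})$ for some $q\in L^2(0,T;L^2)$.*

*(b) Weak solutions $v_1,v_2$ with right-hand sides $\ell_1,\ell_2$ satisfy*
$$\|v_1-v_2\|_{C([0,T];L^2)\cap L^2(0,T;H^1)}\le C\big(\|v_1(0)-v_2(0)\|_{L^2}+\|\ell_1-\ell_2\|_{L^2(0,T;V_g')}\big).$$
*Apart from the fixed coefficients, $C$ depends only on $T$ and an upper bound for $\|v_1\|_{L^2(0,T;H^1)}$.*

*Proof.* (a) For $\psi\in L^2(\Gamma)$ with mean zero, solve $\operatorname{div}_\Gamma(g\nabla_\Gamma p)=\psi$ and put $\mathcal G\psi=\nabla_\Gamma p$. Elliptic regularity gives $\|\mathcal G\psi\|_{H^1}\lesssim\|\psi\|_{L^2}$. So
$$\Pi\xi=\xi-\mathcal G\operatorname{div}_\Gamma(g\xi)$$
defines a bounded map from $H^1(\Gamma,T\Gamma)$ to $V_g$.

Since $gv(t)$ is orthogonal to gradients, $\langle g\partial_tv,\xi\rangle=\langle g\partial_tv,\Pi\xi\rangle$. The bound on $\partial_tv$ follows from (1) and Ladyzhenskaya's inequality. Continuity in $L^2$ follows from the Lions–Magenes lemma.

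If $\ell=gf$, the functional
$$\lambda=gf-g\partial_tv-a_g(v,\cdot)-b_g(v,v,\cdot)$$
belongs to $L^2(0,T;H^{-1})$ and vanishes on $V_g$. Let $-q\in L^2(0,T;L^2)$ represent $\lambda\circ\mathcal G$ on functions of mean zero. Then
$$\lambda(\xi)=\lambda\big(\mathcal G\operatorname{div}_\Gamma(g\xi)\big)=-\int_\Gamma q\operatorname{div}_\Gamma(g\xi).$$
This says that $\lambda=g\nabla_\Gamma q$, which is (L).

(b) We first note Korn's inequality on $\Gamma$. For $\eta\in V_g$ we have $(\nabla_\Gamma\eta)n=W\eta$. By (19), both $\nabla L\eta-\nabla_\Gamma\eta$ and $DL\eta-D_\Gamma\eta$ are therefore $O(|\eta|+\varepsilon\eta^+)$. Applying Lemma 2 to $L\eta$ for one small $\varepsilon$ gives
$$\|\eta\|_{H^1}^2\lesssim\|D_\Gamma\eta\|_{L^2}^2+\|\eta\|_{L^2}^2\lesssim a_g(\eta,\eta)+\|\eta\|_{L^2}^2.$$

Let $z=v_1-v_2$. The form $b_g$ is antisymmetric in its last two arguments when the first lies in $V_g$. Testing the difference of the equations with $z$ thus gives
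$$\frac12\frac d{dt}\int_\Gamma g|z|^2+a_g(z,z)=b_g(z,z,v_1)+\langle\ell_1-\ell_2,z\rangle.$$
Ladyzhenskaya's inequality gives $|b_g(z,z,v_1)|\lesssim\|z\|_{L^2}\|z\|_{H^1}\|v_1\|_{H^1}$. By the inequalities of Korn and Young,
$$\frac d{dt}\int_\Gamma g|z|^2+c\|z\|_{H^1}^2\lesssim(1+\|v_1\|_{H^1}^2)\|z\|_{L^2}^2+\|\ell_1-\ell_2\|_{V_g'}^2.$$
Gronwall's lemma finishes the proof. ∎

### 6.3 Proof of Theorem B

By the uniform boundedness principle, $K_2$ stays bounded as $\varepsilon\to0$. So $K_0\lesssim1$ and $\theta_\varepsilon\to0$, and Theorem A applies for small $\varepsilon$. Write $u=u^\varepsilon$. By (8) and (18),
$$\sup_{t\ge0}\|Mu\cdot n\|_{L^2}\lesssim\theta_\varepsilon\to0.$$

Fix $T>0$. By (16) and (18), $\|u\|_0+\varepsilon\|u\|_1\lesssim1$. Equation (3) and estimate (12) then give $\|\partial_tu\|_0\lesssim\|u\|_2+\|h\|_0$. Using (18) and $\varepsilon\|h\|_0\le\theta_\varepsilon$, we get
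$$\varepsilon^2\int_0^T\big(\|u\|_2^2+\|\partial_tu\|_0^2+\|h\|_0^2\big)\le C_T\theta_\varepsilon^2.\tag{23}$$

Put $v^\varepsilon=\widetilde Mu$. Apply (20) to $u$, and its first inequality to $\partial_tu$. This gives
$$\|v^\varepsilon-M_\tau u\|_{C([0,T];H^1)}+\|\partial_t(v^\varepsilon-M_\tau u)\|_{L^2(0,T;L^2)}\le C_T\theta_\varepsilon.\tag{24}$$
So it suffices to prove the convergence statements for $v^\varepsilon$.

Test (3) with $L\eta$, where $\eta\in V_g$. Use Lemma 6 for the viscous and convection terms. Use (5), (19) and (20) for the terms containing $\partial_tu$ and $h$. By (23), $v^\varepsilon$ is a weak solution of the surface equation with right-hand side
$$\ell^\varepsilon=gM_\tau\mathbb P_\varepsilon f^\varepsilon+\mathcal E^\varepsilon,\qquad \|\mathcal E^\varepsilon\|_{L^2(0,T;V_g')}\le C_T(\theta_\varepsilon+\mu_\varepsilon).\tag{25}$$

By (16), Lemma 1(b) and (20), $v^\varepsilon$ is bounded in $L^\infty(0,T;H_g)\cap L^2(0,T;V_g)$. By Lemma 7(a), it is also bounded in $H^1(0,T;H^{-1})$. Every sequence $\varepsilon\to0$ therefore has a subsequence along which $v^\varepsilon$ converges weakly, or weakly-$*$, in these spaces to some $v$.

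By the Aubin–Lions lemma, the convergence is strong in $L^2(0,T;L^2)$. By Ladyzhenskaya's inequality it is strong in $L^2(0,T;L^4)$. Hence $v^\varepsilon\otimes v^\varepsilon\to v\otimes v$ in $L^1(0,T;L^2)$. Passing to the limit with (25) shows that $v$ satisfies (1).

Weak convergence in $H^1(0,T;H^{-1})$ implies $v^\varepsilon(0)\rightharpoonup v(0)$ in $H^{-1}$. By (24), $v(0)=v_0$. Thus $v$ is a weak solution of (L).

By Lemma 7(b) this solution is unique. So the whole family converges, and the limits for different $T$ agree. Lemma 7(a) supplies the stated regularity and the pressure. Finally, apply Lemma 7(b) with $v_1=v^\varepsilon$ and $v_2=v$. Together with (24) and (25), this gives (2). ∎
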